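\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\wt#1{\widetilde{#1}}
\def\la{\lambda}
\def\om{\omega}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{\bf Sextic surfaces with ten triple points\\ and curves of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Normal sextic surfaces with ten triple points, ordinary or not, are
parametrised by the Burkhardt quartic. Up to Cremona transformations
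they correspond bijectively to the curves of genus two.
\end{abstract}

A sextic in $\PP^3(\CC)$ whose singularities are ordinary triple points
has at most ten of them, and the bound is attained \cite{EPS}. Using
computer algebra, Stevens \cite{St} showed that the extremal surfaces
form four families with three moduli each, having two, three, four or
five $(-1)$-conics. He also connected the families by reciprocal
transformations. This leaves open what the four parameter spaces are,
and which of the surfaces are Cremona equivalent.

This note answers both questions, with no assumption on the nature of the
singularities. By a \emph{sextic with ten triple points} we mean any
sextic with isolated singularities, ten of which have multiplicity at
least three. Two surfaces are \emph{Cremona equivalent} if a birational
transformation of $\PP^3$ maps one birationally onto the other.

The answer involves the Burkhardt quartic
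\[
\cB\colon\quad y_0(y_0^3+y_1^3+y_2^3+y_3^3+y_4^3)+3y_1y_2y_3y_4=0\;.
\]
We use the following classical facts \cite{vdG,Hu,BN}. The singularities
of $\cB$ are 45 nodes. Its projective automorphism group is the simple
group $G=\mathrm{PSp}_4(\FF_3)$ of order $2^6\cdot3^4\cdot5$, which acts
irreducibly. The quartic contains 40 planes, permuted transitively by
$G$. Their complement
\[
U=\cB\cap\Big\{y_0\prod_{i=1}^4(y_0^3+y_i^3)\neq0\Big\}
\]
is the moduli space of smooth curves of genus two with a level three
structure, and $U/G$ is the moduli space $M_2$ of curves of genus two.
The group $G$ contains 45 conjugate reflections. Let $J$ be the mirror of
one of them, for instance $y_1=y_2$.

The method is to study divisibility by three in the Picard group of the
surface. This gives a ternary code of length 11, and the triple cover of
$\PP^3$ branched along the sextic shows that the code has the largest
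possible dimension. The idea is modelled on Beauville's treatment of
nodes \cite{Be}; ternary codes were used for cusps in \cite{BR}. The code
tells us how to transform any surface into one with five conics, and
there the equations can be solved by hand.

\begin{theorem}
\begin{enumerate}
\item A sextic with ten triple points is rational. The ten points have
multiplicity exactly three, and blowing them up leaves at most rational
double points. The number $n$ of $(-1)$-conics is $2$, $3$, $4$ or $5$.
\item For each $n$ there is an algebraic family of such sextics over a
base $U_n$, and a finite group $G_n$ acting on $U_n$ through $G$, whose
orbits correspond bijectively to the projective equivalence classes of
all sextics with ten triple points and $n$ conics:
\[
\begin{array}{c|cccc}
n & 2 & 3 & 4 & 5\\\hline
U_n & U\setminus J & U & U\setminus J & U\\
|G_n| & 18 & 3 & 2 & 5
\end{array}
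\]
\item The maps $U_n\to M_2$ induce a bijection between the Cremona
equivalence classes of sextics with ten triple points and the isomorphism
classes of smooth curves of genus two. Equivalent sextics are connected
by reciprocal transformations centred at triple points.
\end{enumerate}
\end{theorem}

The family over $U_5$ is given by formula \eqref{F} below. The families
of \cite{St} are dense open subsets of ours. Non-ordinary triple points
do occur, as an example will show, but we do not determine the whole
locus of surfaces with non-ordinary or additional singularities. The
proof of the Theorem does not use the classifications in \cite{EPS} and
\cite{St}. In Section~\ref{cremona} we use the existence of one sextic
with ten ordinary triple points and no other singularities.

\section{Ten triple points}

Let $X$ be a sextic with ten triple points $P_1,\dots,P_{10}$. Let
$\wt\PP$ be the blow-up of $\PP^3$ in these points, with hyperplane class
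$H$ and exceptional planes $E_i$, and let $S\subset\wt\PP$ be the strict
transform of $X$. Tangent cones are regarded as plane curves. We call a
plane through five of the $P_i$ a \emph{trope}.

\subsection{Conics}

The first lemma adapts arguments of \cite{EPS} to our hypotheses.

\begin{lemma}\label{polar}
\begin{itemize}
\item[\rm(a)] An irreducible curve of degree $c$ with multiplicity $m_i$
at $P_i$ satisfies $2\sum m_i\le5c$. In particular no three of the points
are collinear.
\item[\rm(b)] A trope $L$ contains exactly five of the points, and
$L\cdot X=3C$ for a smooth conic $C$. At the other points of $C$ the
surface $X$ is smooth. At each of the five the tangent cone is a cubic,
which is smooth at the point given by the direction of $C$.
\item[\rm(c)] These conics are the only curves on $X$ with equality in
{\rm(a)}.
\item[\rm(d)] The common line of two tropes meets $X$ in exactly two
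points, both among the $P_i$. Three tropes share at most one of the $P_i$.
\end{itemize}
\end{lemma}

\begin{proof}
A general polar of $X$ is a quintic which is singular at the $P_i$ and
does not contain the given curve. This gives (a). Five of the points in a
plane $L$ lie on a smooth conic $C=\{q=0\}$, which by B\'ezout splits off
three times from $L\cdot X$. By (a) there is no sixth point. So $X$ has an
equation $q^3+LR$, where the quintic $R$ is singular at the five points.
As $X$ is not singular along $C$, these five double zeroes are all the
zeroes of $R|_C$, counted with multiplicity. This proves (b).

If equality holds in (a) for a curve on $X$, then a general polar meets
it only in the $P_i$, so the tangent plane of $X$ is constant along the
curve. This plane cuts out the curve at least twice. Hence $c\le3$, and
as $c$ is even we get (c).

At a common point of $X$ and two tropes, $X$ cannot be smooth, since both
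planes would be tangent. So the point is one of the $P_i$. The common line
is not tangent to the conics there, for otherwise the tangent cone would
have two tangent lines at a smooth point. Finally, three tropes through
two of the $P_i$ would contain eleven of them.
\end{proof}

By (b), $S$ is smooth along its intersection with the strict transform of
a trope. The conics of the tropes are the \emph{$(-1)$-conics}.

We need the triangulation of $\mathbb{RP}^2$ with six vertices, which is
unique. We label its vertices by $\ZZ/5\cup\{\infty\}$ and its ten
triangles by
\begin{equation}\label{design}
A_i=\{i,i+2,i+3\},\qquad B_i=\{i+2,i+3,\infty\},\qquad i\in\ZZ/5\;.
\end{equation}
Any two triangles meet. The ten other triples form a second triangulation
of $\mathbb{RP}^2$. The symmetry group $\mathfrak A_5$ is doubly
transitive on the vertices, transitive on the triangles, and transitive
on the other triples.

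Suppose the $P_i$ are labelled by the triangles, and that for five or six
vertices $a$ the five points containing $a$ lie on a trope $L_a$. Then
\emph{no four of these tropes have a common point}. Indeed, in each of them
the others cut out sides of a pentagon inscribed in the conic.

\begin{lemma}\label{noquadric}
No quadric contains the ten points, and no quartic is singular at all of
them.
\end{lemma}

\begin{proof}
Let $Q$ have degree $2m$ and multiplicity at least $m$ at each $P_i$,
where $m=1$ or $2$. The cycle $Q\cdot X=\sum n_jC_j$ has degree $12m$ and
multiplicity at least $3m$ at each $P_i$. So equality holds in
Lemma~\ref{polar}(a) for every component. Thus $C_j$ is the conic of a
trope $L_j$, we have $\sum n_j=6m$, and the multiplicities are exactly
$3m$. Summing them over the five points of $L_j$ gives
$15m=5n_j+2(6m-n_j)$, so $n_j=m$. There are therefore six tropes, three
through each point. If $m=2$, then $L_1\cdots L_6/Q$ is regular on the
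normal surface $X$, so it is a quadric through the ten points. Hence we
may assume $m=1$.

By Lemma~\ref{polar}(d) the ten points define ten different triples of
tropes, and each pair lies in two of them. The link of each vertex is
then a pentagon, so we have the triangulation \eqref{design}. The six
planes have normal crossings. Consider the logarithmic $3$-form on
$\PP^3$ with numerator $Q$ and denominator $L_1\cdots L_6$. Its iterated
residues are non-zero exactly at the ten vertices of the arrangement
other than the $P_i$. By the residue theorem on the fifteen lines they
form a non-zero $2$-cycle with complex coefficients on the second
triangulation. But $H_2(\mathbb{RP}^2,\CC)=0$.
\end{proof}

We write $(d;m_1,\dots,m_{10})$ for the class $dH-\sum m_iE_i$ in
$M=\Pic\wt\PP$. When exponents are used they indicate repeated entries,
in any order. We put
\[
v\cdot v'=2dd'-\sum m_im_i'\;,\qquad k=(2;1^{10})\;,\qquad
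\Theta=(5;2^{10})\;.
\]
Then $K_{\wt\PP}=-2k$, $k^2=-2$, $\Theta^2=10$ and $k\cdot\Theta=0$. The
sheaf $\cO(-k)$ has the cohomology of $\cO_{\PP^3}(-2)$, which vanishes.

\begin{proposition}\label{rational}
The $P_i$ have multiplicity exactly three, and $S$ is a rational surface
with at most rational double points.
\end{proposition}

\begin{proof}
Let $\wt X$ be a resolution, with irregularity $q$. Each $P_i$ has local
geometric genus $p_g(P_i)\ge1$, so $p_g(\wt X)=0$ by
Lemma~\ref{noquadric}. As $\chi(\cO_X)=11$, we get
$\sum_{x\in X}p_g(x)=10+q$. If $q\ge2$, then $\chi(\cO_{\wt X})<0$ and
$\wt X$ is ruled over a curve of genus $q$. Contracting curves inside a
fibre gives only rational singularities. So over each $P_i$ lies a curve
of genus at least $q$, and $10q\le10+q$, which is absurd. Hence $q\le1$
and $p_g(P_i)\le2$.

A function $f$ in the adjoint ideal at $P_i$ gives a local section of
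$\om_S$ which vanishes on the singular curves of $S$. If the multiplicity
is at least four, $f$ has order at least two, so $p_g(P_i)\ge4$. If it is
three and $S$ is singular along a curve in $E_i$, the linear part of $f$
vanishes on this curve, so $p_g(P_i)\ge3$. Both are impossible. Thus $S$
is normal, $S\sim3k$, $K_S=k|_S$, $K_S^2=-6$ and $\chi(\cO_S)=1$.

If $q=1$, then $S$ has exactly one non-rational singularity, a
hypersurface singularity with $p_g=1$. It is minimally elliptic, and its
canonical cycle has self-intersection at least $-3$ \cite{La}. The minimal
resolution of $S$ then has $\chi=0$ and $K^2\ge-9$, so $b_2\le11$ by
Noether's formula. But $H$, the $E_i$ and this cycle give twelve
independent classes. So $q=0$, and $S$ has only rational double points.
Sections of $2K_S$ lift to sections of $2k$, so there are none by
Lemma~\ref{noquadric}. By Castelnuovo's criterion $S$ is rational.
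\end{proof}

\subsection{The code}

The intersection number of $v$ and $v'$ on $S$ is $3\,v\cdot v'$. We
define the \emph{code} of $X$ as
\[
\cC=\{\,v\in M/3M : v|_S\in3\Pic S\,\}\;.
\]
It is isotropic for the product, which modulo 3 is minus the standard
product on $\FF_3^{11}$.

\begin{proposition}\label{dim}
The code has dimension five.
\end{proposition}

\begin{proof}
An isotropic subspace has dimension at most five. For the lower bound let
$\pi\colon Y\to\wt\PP$ be the cyclic triple cover branched along $S$. It
has isolated compound Du Val singularities, trivial canonical class, and
$H^1(\cO_Y)=H^2(\cO_Y)=0$. Locally it is given by $u^3=f$. The eigensheaf
$\mathcal E$ of $\pi_*\Omega^1_Y$ for the character of $u$ is generated by
$u\,\Omega^1_{\wt\PP}$ and $du$, with the relation $3f\,du=u\,df$. This
gives an exact sequence
\[
0\to\Omega^1_{\wt\PP}(-k)\to\mathcal E\to\cO_S(-K_S)\to0\;.
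\]
The first sheaf is an extension of $\bigoplus\Omega^1_{E_i}(-1)$, which
has no cohomology, by a sheaf with the cohomology of
$\Omega^1_{\PP^3}(-2)$. So its $H^2$ vanishes. As $\chi(-K_S)=-5$, we
find $h^1(\mathcal E)\ge5$.

The space $H^1(Y,\Omega^1_Y)$ embeds equivariantly in $H^2(Y,\CC)$. For
singular $Y$ we see this as follows (compare \cite{Na}). The sheaf
$\Omega^1_Y$ is reflexive, so it is the direct image of $\Omega^1_{\wt Y}$
for an equivariant resolution $\wt Y$. Hence its $H^1$ embeds in
$H^1(\Omega^1_{\wt Y})=\Pic\wt Y\otimes\CC$, and the image has degree zero
on all contracted curves. Since the singularities are rational, such
classes come from $\Pic Y\otimes\CC$ \cite[12.1.4]{KM}.

So a non-trivial eigenspace of $H^2(Y,\CC)$ has dimension at least five.
Let $\mathcal L$ be the corresponding local system of $\ZZ[\om]$-modules
of rank one on $V=\wt\PP\setminus S$, where $\om$ is a primitive third
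root of unity. Then $H^2_c(V,\mathcal L)$ has rank at least five. Modulo
$1-\om$ the local system becomes constant, so
$\dim H^2_c(V,\FF_3)\ge5$. Finally $S$ is simply connected and
$H^2(S,\ZZ)=\Pic S$. Therefore $H^2_c(V,\FF_3)$ is the kernel of
$H^2(\wt\PP,\FF_3)\to H^2(S,\FF_3)$, and this kernel is $\cC$.
\end{proof}

We call the vectors $(1;1^5,0^5)$ \emph{plane vectors}, and identify a
trope with its class. By Lemma~\ref{polar} the tropes are mutually
orthogonal plane vectors of square $-3$, and they lie in $\cC$. There is
a partial converse.

\begin{lemma}\label{RR}
Let $v=(d;m_1,\dots,m_{10})$ represent a word of $\cC$, with
$v\cdot\Theta=0$ and $v^2=-3d$. Then $v$ is the sum of $d$ different
tropes, or $3k-v$ is the sum of $6-d$ different tropes.
\end{lemma}

\begin{proof}
We have $v\cdot k=-d$, so the hypothesis is symmetric in $v$ and $3k-v$.
Write $v|_S=3D$. Then $D^2=D\cdot K_S=-d$, so $\chi(D)=1$, and $D$ or
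$K_S-D$ is effective. By symmetry we may assume that $D$ is. By
Lemma~\ref{polar}, $\Theta$ has degree zero on the $(-1)$-conics and
positive degree on all other curves of $S$. So $v=\sum n_jL_j$ with tropes
$L_j$, and $\sum n_j=\sum n_j^2=d$.
\end{proof}

The lemma applies to sums of orthogonal plane vectors, and to the vectors
$(2;2^2,1^6,0^2)$ and $(3;2^6,1^3,0)$.

\section{The four types}

\subsection{Reciprocal transformations}

For a set $T$ of four triple points put
\[
r_T=H-\sum_{P_i\in T}E_i\;,\qquad \sigma_T(v)=v+(v\cdot r_T)\,r_T\;.
\]
We call $T$ \emph{admissible} if it spans $\PP^3$, no other triple point
lies on a face of the tetrahedron $T$, and no edge lies on $X$. The
\emph{reciprocal transformation} with centre $T$ inverts the four
coordinates of this tetrahedron. On $\wt\PP$ it is the flop of the six
edges, which are disjoint from $S$, and on $M$ it acts as $\sigma_T$. So
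the image of $X$ is a sextic with ten triple points, with the same
surface $S$ and with code $\sigma_T\cC$. The set $T$ is admissible for the
new sextic too.

\begin{lemma}\label{adm}
The set $T$ is admissible if
\begin{itemize}
\item[\rm(i)] no trope contains three points of $T$,
\item[\rm(ii)] every quadruple $T'$ with $|T'\cap T|\ge3$ and
$r_{T'}\in\cC^\perp$ spans $\PP^3$, and
\item[\rm(iii)] for no edge $P_aP_b$ of $T$ does $d-m_a-m_b$ vanish on
$\cC$.
\end{itemize}
\end{lemma}

\begin{proof}
A word of $\cC$ has degree divisible by three on every curve of $S$. So by
(iii) no edge lies on $X$. Suppose that a quadruple $T'$ with
$|T'\cap T|\ge3$ lies in a plane. By (i) this plane contains no fifth
point. Its strict transform is a conic bundle, by the conics through
$T'$, and $S$ cuts out three fibres. The degree of $v$ on a fibre is
$v\cdot r_{T'}$. So $r_{T'}\in\cC^\perp$, contrary to (ii).
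\end{proof}

If $|T'\cap T|=3$, then $\sigma_Tr_{T'}=E_a-E_b$ with $P_a\in T$ and
$P_b\notin T$. Moreover $\sigma_T$ permutes the forms in (iii) up to sign.
This gives the following criterion.
\begin{itemize}
\item[$(*)$] Conditions (ii) and (iii) hold for $\cC=\sigma_T\cD$ if
$r_T\notin\cD^\perp$ and if neither the forms in (iii) nor the forms
$m_a-m_b$ with $P_a\in T$, $P_b\notin T$ vanish on $\cD$.
\end{itemize}

We now describe four codes. Label the points by the triangles
\eqref{design}, and let $L_a$ be the plane vector of the five triangles at
the vertex $a$. These six vectors are orthogonal, with sum $3k$. They span
a code $\cG$ of dimension five, because adjacent triangles force all
coefficients in a relation to be equal. There is no other plane vector
$L$ in $\cG$: each $L\cdot L_a$ is $0$ or $-3$, and the sum is $-3$. As
two triangles are different and meet, no form $m_a-m_b$ or $d-m_a-m_b$
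vanishes on $\cG$.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|c|c|}\hline
quadruple & $L_0$ & $L_1$ & $L_2$ & $L_3$ & $L_4$ & $L_\infty$\\\hline\hline
$N_4=\{A_4,B_0,B_1,B_3\}$ & 1 & 2 & 2 & 2 & 2 & 3\\\hline
$N_3=\{B_1,B_2,B_3,B_4\}$ & 2 & 2 & 1 & 1 & 2 & 4\\\hline
$N_*=\{A_1,A_4,B_1,B_4\}$ & 0 & 3 & 2 & 2 & 3 & 2\\\hline
$T_0=\{A_2,A_3,B_1,B_4\}$ & 2 & 2 & 2 & 2 & 2 & 2\\\hline
\end{tabular}
\caption{the numbers $|T\cap L_a|$}\label{table}
\end{table}

With the quadruples of Table~\ref{table} we put $\cC_5=\cG$,
$\cC_4=\sigma_{N_4}\cG$ and $\cC_3=\sigma_{N_3}\cG$. The code $\cC_2$,
which can be read off from \cite[Table~3]{St}, is spanned by
\begin{gather*}
t_0=(1;0,0,0,0,0,0,0,0,1,1),\\
t_1=(0;1,1,1,0,0,0,0,0,0,0),\qquad t_2=(0;0,0,0,1,1,1,0,0,0,0),\\
K=(2;2,1,0,1,1,1,1,1,1,0),\qquad K'=(2;1,1,1,2,1,0,1,1,0,1).
\end{gather*}

\begin{proposition}\label{types}
The number $n$ of tropes is $2$, $3$, $4$ or $5$, and for a suitable
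labelling of the points $\cC=\cC_n$. The tropes are then $t_0+t_1$,
$t_0+t_2$ for $n=2$; $L_0,L_1,L_4$ for $n=3$; $L_1,\dots,L_4$ for $n=4$;
and $L_0,\dots,L_4$ for $n=5$.
\end{proposition}

The proof takes up the rest of this section. Modulo 3, $-\Theta$ is the
all-one vector, and $\Theta^\perp$ is a non-degenerate space of dimension
ten containing $\cG$. By Witt's theorem $\cC_0=\cC\cap\Theta^\perp$ lies in
an isotropic subspace $\cD\subset\Theta^\perp$ of dimension five. All
tropes lie in $\cC_0$.

We define a linear form $\la$ on $\cD$ with kernel $\cC_0$. If $\cC=\cD$ we
put $\la=0$. Otherwise we choose $w\in\cC$ with $w\cdot\Theta=1$ and put
$\la(v)=w\cdot v$. The pair $(\cD,\la)$ determines $\cC$: it determines $w$
modulo $\cD$, and then $w^2=0$ determines $w$ modulo $\cC_0$. For example,
the code $\sigma_T\cD$ corresponds to $\la(v)=-r_T\cdot v$.

Appending a zero coordinate to $\cD$ and adjoining the all-one word gives
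a self-dual code of length 12. By \cite{MPS} there are three such codes up
to monomial equivalence. One has no word of weight 12, and in each of the
other two the words of weight 12 form one orbit. This leaves two codes up
to permutation: the Golay code, and a code with four disjoint words
$(1,1,1)$. Their permutation groups, $M_{11}$ and
$3^4.\mathrm{GL}_2(\FF_3)$, are transitive. So there are two possibilities
for $\cD$, up to permutation of all eleven coordinates. In the first case
the position of the coordinate $d$ is immaterial, because $M_{11}$ is
doubly transitive. In the second case we shall see that $\cD$ has at most
two plane vectors. So the first case is $\cD=\cG$.

\subsection{The Golay case}

Let $\cD=\cG$. If $\la=0$, then by Lemma~\ref{RR} at least five of the
$L_a$ are tropes. If all six were, $K_S$ would be the sum of the six
conics, as $\Pic S$ has no torsion. This is impossible on a rational
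surface. So $n=5$.

Let $\la\ne0$. The six values $\la(L_a)$ have sum zero. If the sum over a
subset vanishes, then by Lemma~\ref{RR} this subset or its complement
consists of tropes, and $\la$ vanishes there. Hence the non-zero values
are $(1,-1)$ or $\pm(1,1,1)$. By the same lemma the $L_a$ with
$\la(L_a)=0$ are tropes. The code $\sigma_T\cG$ has
$\la(L_a)=|T\cap L_a|-2$. So the values $(1,-1)$ give $\cC_4$, up to a
symmetry in $\mathfrak A_5$.

For the values $\pm(1,1,1)$ we claim that the sign can be chosen freely.
The space $\cC_0$ lies in exactly one more maximal isotropic subspace
$\cD'$ of $\Theta^\perp$. It contains three plane vectors, so it is again
of Golay type. Let $L$ be a plane vector in $\cD\setminus\cC_0$, and let
$L_1',L_2',L_3'$ be those in $\cD'\setminus\cC_0$. The integers
$L\cdot L_j'$ are at least $-2$, and their sum is $L\cdot3k=-3$.

If one of them were $-2$, then $L-L_j'=E_a-E_b$ would be orthogonal to
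$\cC_0$. Its products with the tropes would vanish. Its products with the
other three plane vectors of $\cD$ would lie in $\{0,\pm1\}$, be congruent
modulo 3 and have sum zero, so they would vanish too. This is impossible,
since $m_a-m_b$ does not vanish on $\cG$. Hence $L\cdot L_1'=-1$. Write
$w=\Theta+\alpha L+\beta L_1'$ modulo $\cC_0$. Then $w^2=0$ gives
$\alpha\beta=-1$, so $w\cdot L=-w\cdot L_1'$. Replacing $\cD$ by $\cD'$
therefore changes the sign.

It follows that $\cC=\cC_3$ if the three tropes have no triple point in
common, and $\cC=\sigma_{N_*}\cG$ if they have one. In the second case
$N_*$ is admissible by Lemma~\ref{adm} and $(*)$. The transformed surface
has code $\cG$, so $L_1$ or $L_4$ is one of its tropes. Both contain three
points of $N_*$, which contradicts admissibility.

\subsection{The case of three triples}

Now the eleven coordinates fall into three triples and a pair. We write
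$t_0,t_1,t_2$ both for the triples and for the words $(1,1,1)$ on them. The
code $\cD$ consists of the words which have the form
$(c_j,c_j+g_j,c_j-g_j)$ on $t_j$ and $(g_3,-g_3)$ on the pair, and whose
\emph{glue} $(g_0,\dots,g_3)$ lies in a tetracode. A tetracode is a
self-dual code of length four. Its non-zero words have weight three, and
in each position exactly two of them, $\pm g$, vanish.

A plane vector has no entry $2$, so it has glue zero and is the sum of two
triples, one of which contains the coordinate $d$. So there are at most
two tropes. By Lemma~\ref{RR} the code $\cC$ contains no word
$\pm(0;2^6,1^3,0)$, and no word $\pm(2;2^2,1^6,0^2)$ with non-zero glue.
We call such words \emph{bad}.

Consider a word of $\cD$ whose glue is non-zero but vanishes on a triple
$t_j$ not containing $d$. It is bad as soon as $c_j\ne0$ and $c_j\ne d$. If
three words $v$, $v\pm t_i$ are bad, then $\la(t_i)=0$. Taking $j\ne i$
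shows that $\la$ vanishes on every triple not containing $d$. So $c_j$ has
no influence on $\la$, and $\la$ is non-zero on \emph{all} words with such
a glue. It follows that $\la$ vanishes on all three triples. Moreover
$\cC_0=\langle t_0,t_1,t_2,u\rangle$, where the glue of $u$ vanishes on
the pair or on a triple containing $d$.

Let $x,x'$ be the coordinates of the pair. The code $\cC$ contains the
$t_j$, so it is given by a plane in the space of vectors
$(g_0,g_1,g_2;x,x')$. This plane is isotropic for
$g_0^2+g_1^2+g_2^2-x^2-x'^2$, contains $u$, and does not lie in
$x+x'=0$. After renumbering there are two possibilities.
\begin{itemize}
\item[(a)] $u=(1,1,1;0,0)$. Then $x=x'$ on $\cC$, and $(g_0,g_1,g_2,x)$
runs through a tetracode.
\item[(b)] The coordinate $d$ lies in $t_0$ and $u=(0,1,1;1,-1)$. Then the
plane is spanned by $(0,1,0;1,0)$ and $(0,0,1;0,-1)$.
\end{itemize}
There are eight tetracodes, and sign changes of the $g_j$, which are
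induced by transpositions, permute them transitively. So case (a) with $d$
in a triple gives a single code up to numbering. This is $\cC_2$. Its two
plane vectors are tropes by Lemma~\ref{RR}.

It remains to exclude (a) with $d$ in the pair, and (b). In all cases a
set $T$ consisting of two points of $t_1$ and two of $t_2$ is admissible;
the words $t_1$ and $t_2$ suffice to check (ii) and (iii). In the two
remaining cases $\cC$ contains a word $v$ which is $1$ on $t_0$ and on the
pair, and not constant on $t_1$ or $t_2$. Let $T$ consist of the positions
of $0$ and $1$ in $t_1$, and of $0$ and $2$ in $t_2$. Then
$\sigma_Tv=v-r_T\equiv(0;1^6,2^3,0)$. By Lemma~\ref{RR} the transformed
surface has at least three tropes.

Such a trope $L$ contains at most two points of $T$. So the word
$\sigma_TL\in\cC$ is a plane vector, or $(2;2,1^7,0^2)$, or
$(3;2^4,1^5,0)$. Its product with $k$ is $-1$. In case (a) with $d$ in the
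pair this is impossible, because $k\in\cC^\perp$. In case (b) every word is
constant on $t_0$, so two of the $m_i$ are congruent to $d$. This rules
out the last two shapes, and $\cC$ has only two plane vectors.
Proposition~\ref{types} is proved. \qed

\section{Families with ten triple points}

Let $\cF_n$ be the set of projective equivalence classes of sextics with
ten \emph{labelled} triple points, whose code and tropes are as in
Proposition~\ref{types}. We fix a primitive third root of unity $\om$ and
put $\theta=\om-\om^2$, so $\theta^2=-3$. Indices are taken modulo 5.

\subsection{Five conics}

Let $X\in\cF_5$ have equation $F$, and let $x_i$ be an equation of $L_i$.
No four tropes have a common point. So $\PP^3$ is a hyperplane
$\sum s_ix_i=0$ in $\PP^4$, with all $s_i\ne0$. The non-zero coordinates
of $A_i$ are $x_{i\pm1}$, and those of $B_i$ are $x_{i-1},x_i,x_{i+1}$. The
conic in $L_i$ passes through $A_i$, $A_{i+2}$ and $A_{i+3}$, so
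\[
F|_{L_i}=(a_ix_{i+1}x_{i+2}+b_ix_{i+2}x_{i+3}+c_ix_{i+3}x_{i+4})^3\;.
\]
The point where only $x_j$ and $x_{j+1}$ are non-zero does not lie on
$X$. Evaluating there gives
$a_{j-1}^3=b_{j-2}^3=c_{j-3}^3=:\kappa_j\ne0$. Let $\beta_j$ be the value of
$-x_{j+1}/x_{j-1}$ at $B_j$. Then $\beta_{i+3}=b_i/c_i=a_{i+1}/b_{i+1}$, so
$\beta_j^3=\kappa_{j-1}/\kappa_j$, and $\prod\beta_j$ is a third root of
unity. We rescale the $x_i$ so that all $\beta_j$ equal one third root of
unity $\zeta$. This is possible in only one way, up to a common factor. So
$\zeta$ and $s\in\PP^4$ are invariants of the labelled surface.

The $\kappa_j$ are now equal, and we may assume $F|_{L_i}=q_i^3$ with
\[
q_i=\zeta\,x_{i+1}x_{i+2}+x_{i+2}x_{i+3}+\zeta^2x_{i+3}x_{i+4}\;.
\]
If $\zeta=1$, the quadric $\sum x_jx_{j+1}$ contains all ten points, which
is impossible. The relabelling $\iota\colon i\mapsto-i$ inverts $\zeta$.
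So it suffices to treat $\zeta=\om$. The restrictions to the five planes
determine $F$ up to a multiple of their product, and we get
\begin{equation}\label{F}
F=\sum_i\Big(q_i^3-x_i^3(x_{i-1}+\om^2x_{i+1})^3\Big)
  +3\,x_0x_1x_2x_3x_4\sum_i\mu_ix_i\;,
\end{equation}
where $\mu\in\CC^5$ is defined modulo $s$.

Every such $F$ has multiplicity three at the $A_i$, since this holds on
three independent planes through the point. At $B_0$ we have
$(x_4,x_0,x_1)=(1,-\rho_0,-\om)$, where
$\rho_i=(s_{i-1}-\om s_{i+1})/s_i$. As $F$ is a cube on $x_2=0$ and on
$x_3=0$, the only possible term of order less than three is $x_2x_3$. It
comes from $q_1^3$, $q_4^3$ and the last sum, and its coefficient is
\[
3x_0^2(\om^2x_4^2+\om x_1^2)+3x_0x_1x_4(\mu_4x_4+\mu_0x_0+\mu_1x_1)
=-3\om x_0\big((1+\mu_0)x_0+\mu_4-\om\mu_1\big).
\]
So the $B_i$ are triple points if and only if
\begin{equation}\label{E}
(1+\mu_i)\rho_i=\mu_{i-1}-\om\mu_{i+1}\qquad\text{for all }i.
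\end{equation}
In terms of $p_i=\mu_{i+1}s_i-\mu_is_{i+1}$ these equations become linear:
$p_{i-1}+\om p_i=\om s_{i+1}-s_{i-1}$. Since $(-\om)^5\ne1$, they have the
unique solution
\begin{equation}\label{p}
p_i=-\om s_i+\om^2s_{i+1}-\theta(\om^2s_{i+2}-s_{i+3}+\om s_{i+4})\;.
\end{equation}
Now $p_i/(s_is_{i+1})=\mu_{i+1}/s_{i+1}-\mu_i/s_i$. So $\mu$ exists if and
only if $\sum p_is_{i+2}s_{i+3}s_{i+4}=0$, and it is then unique modulo
$s$. This sum equals $-\theta\Phi$, where
\[
\Phi=\sum_i s_{i-1}s_is_{i+1}\,(\om^2s_{i-1}-s_i+\om s_{i+1}+s_{i+2})\;.
\]
We denote the resulting sextic by $X_s$.

To identify the quartic $\Phi$ we put
\begin{gather*}
z_1=s_1-\om s_2+\om^2s_3-s_4,\quad z_2=s_2,\quad z_3=-s_3,\quad
z_4=\om s_4-\om^2s_1,\\
h=\om^2s_1s_2+\om s_3s_4-s_1s_4\;.
\end{gather*}
Comparing coefficients gives
\begin{equation}\label{Phi}
3h=\sum z_i^2-\sum_{i<j}z_iz_j\;,\qquad
\Phi=s_0\Big(s_0+\theta^{-1}\sum z_i\Big)h+z_1z_2z_3z_4\;.
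\end{equation}
Let $e_j$ be the elementary symmetric functions of the $z_i$. The
substitution
\[
y_0=s_0\;,\qquad y_i=\theta z_i-s_0\quad(1\le i\le4)
\]
turns the Burkhardt form into
$(9s_0^2-3\theta s_0e_1)(e_1^2-3e_2)+27e_4=27\,\Phi$. So $\Phi=0$ is the
Burkhardt quartic. The cyclic shift of the $s_i$ preserves $\Phi$, and
hence $U$.

Let $U'\subset\cB$ be the set of all $s$ which come from surfaces in
$\cF_5$ with $\zeta=\om$.

\begin{lemma}\label{exist}
We have $U\subset U'$.
\end{lemma}

\begin{proof}
Let $s\in U$. Then $s_0$ and the $z_i$ are non-zero, and by \eqref{Phi} so
is $h$. The same holds after a cyclic shift. In particular all $s_i$ and
$\rho_i$ are non-zero, so $X_s$ is defined and has ten different triple
points $A_i$, $B_i$. The conics $q_i$ are smooth, because $h=0$ is the
condition for the plane $L_0$ to touch the quadric $q_0$. We must show
that the singularities are isolated.

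Normalise $\mu$ by $\mu_0=-1$. Then $\mu_4=\om\mu_1$ by \eqref{E}, and
$\mu_1=(p_0-s_1)/s_0=\om y_1/y_0$ by \eqref{p}. The form $t=x_4+\om^2x_1$
does not vanish at $A_0$, since $z_4\neq0$. In the local coordinates
$a=tx_0$, $b=x_1x_2$, $c=x_3x_4$ the tangent cone at $A_0$ is
\[
(b+\om c)^3+(a+\om c)^3+(a+\om b)^3-a^3-b^3-c^3+3\om\mu_1abc\;.
\]
Its $a$-derivative at $(0,-\om,1)$ is $-3(y_0+y_1)/y_0\ne0$. So $X_s$ is
not singular along the conic in $L_0$, nor by symmetry along the other
four. This is all that the proof of Lemma~\ref{polar}(b) requires. The
tangent cone is therefore smooth at its three flexes $(0,-\om,1)$,
$(-\om,0,1)$ and $(-\om,1,0)$. It is irreducible, as every component passes
through these points. They are not collinear, whereas the flexes of a
singular irreducible cubic are. So the tangent cones at the $A_i$ are
smooth.

Suppose $X_s$ is singular along an irreducible curve of degree $e$, with
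multiplicity $n_j$ at $B_j$. Its strict transform lies in the singular
locus of $S$. So it misses the strict transforms of the $L_i$ and the
exceptional planes over the $A_i$. This gives $e=n_{i+2}+n_{i+3}$ for all
$i$, so $n_j=e/2$. A plane through three of the $B_j$ then contains the
curve, and with it all five points. But the coefficients of a linear form
vanishing at all $B_j$ solve the homogeneous system belonging to
\eqref{E}. So they are proportional to $s$, a contradiction.
\end{proof}

The quadruples $T$ with $r_T\in\cG^\perp$ are those meeting each $L_a$ in
two points. They are $T_0$ and its cyclic shifts
$T_i=\{A_{i+2},A_{i+3},B_{i+1},B_{i+4}\}$. Any two of them have one point
in common. With $\epsilon_j$ the standard basis vectors we put
\[
\ell_i(s)=s_i-\om s_{i+2}-\om^2s_{i+3},\quad
\alpha_i=\om^2\epsilon_{i+2}+\om\epsilon_{i+3},\quad
R_i(s)=s+\ell_i(s)\,\alpha_i\;.
\]
As $\ell_i(\alpha_i)=-2$, the map $R_i$ is a reflection of order two.

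\begin{lemma}\label{refl}
Let $s\in U'$. The quadruple $T_i$ is coplanar if and only if
$\ell_i(s)=0$. Otherwise it is admissible, and it transforms $X_s$ into
$X_{R_i(s)}$. The $R_i$ generate $G$.
\end{lemma}

\begin{proof}
Let $i=0$ and $s'=R_0(s)$, so $s_2'=\om^2s_0-\om s_3$ and
$s_3'=\om s_0-\om^2s_2$. The formulas
\[
x_0=\om(c-d),\quad x_1=\frac{s_3a-s_3'c}{s_1},\quad x_2=\om^2(b-c),\quad
x_3=d-a,\quad x_4=\om^2\,\frac{s_2'd-s_2b}{s_4}
\]
define a linear map to the hyperplane $\sum s_ix_i=0$, which sends the
coordinate points to $A_2$, $A_3$, $B_1$, $B_4$. It is injective if and
only if $s'\ne s$, that is, $\ell_0(s)\neq0$. In that case $T_0$ is
admissible by Lemma~\ref{adm}.

Define $x_j'$ by the same formulas with $s$ and $s'$ interchanged,
evaluated at $(1/a,1/b,1/c,1/d)$. Then $\sum s_j'x_j'=0$ and
\[
(x_0',\dots,x_4')=-\Big(\frac{x_0}{cd},\frac{x_1}{ac},\frac{x_2}{bc},
\frac{x_3}{ad},\frac{x_4}{bd}\Big)\;.
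\]
So the $x_j'$ define the tropes of the new surface. They are correctly
normalised. Indeed $\beta_1=\beta_4=\om$ by construction. The other
$\beta_j$ are unchanged, because $c=d$ at $B_2$ and $B_3$, while $b=c$ and
$a=d$ at $B_0$. Hence the new surface is $X_{s'}$.

In Burkhardt coordinates $R_0$ is $(y_2,y_3)\mapsto(\om y_3,\om^2y_2)$. So
the $R_i$ preserve $\Phi$ and generate a finite reflection group $W$,
defined over $\QQ(\om)$. We have
\[
\big(\ell_i(\alpha_{i+j})\big)_{j=0,\dots,4}=(-2,-\om,\om,\om^2,-\om^2)\;.
\]
These numbers are non-zero and the $\alpha_i$ span $\CC^5$, so $W$ is
irreducible. It is not real, as
$\ell_0(\alpha_1)\ell_1(\alpha_2)\ell_2(\alpha_0)=\om$. By the
classification of Shephard and Todd \cite{ST} it is either $G_{33}$ or a
group $G(m,p,5)$ with $3\mid m$. The image of the latter in
$\mathrm{PGL}_5$ has order divisible by $3^5$, so it does not fit into
$G$. The image of $G_{33}$ has order $25920=|G|$.
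\end{proof}

\begin{proposition}\label{five}
The surfaces in $\cF_5$ with $\zeta=\om$ are exactly the $X_s$ with
$s\in U$. If $s$ and $s'$ lie in one $G$-orbit, then $X_s$ and $X_{s'}$ are
connected by reciprocal transformations.
\end{proposition}

\begin{proof}
At a point of $U'$, each $R_i$ either fixes the point or is realised by a
reciprocal transformation. So $U'$ is $G$-invariant, and the second
statement holds. The set $U'$ misses the plane $y_0=y_1=0$, so it misses
all 40 planes. With Lemma~\ref{exist} we get $U'=U$.
\end{proof}

\begin{remark}
The points $B_i$ need not be ordinary. Put $s_0=1$, $\mu_0=-1$ and
$x_4=1$. In the coordinates $\xi=\om x_3$, $\eta=-\om^2x_2$,
$\tau=\xi+\eta-\rho_0t$, formulas \eqref{F} and \eqref{E} give the tangent
cone at $B_0$ as $\tau^3+3\xi\eta(u\xi+v\eta+\gamma\tau)$, with
\[
u=-(1+\om\mu_1)(\om+\rho_0\rho_4),\quad
v=-\om(1+\mu_1)(\om+\rho_0\rho_1),\quad \gamma=y_1+y_4-1\;.
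\]
It is singular if $\gamma^3+9uv=0$. On the curve $y_2=y_3=0$,
$y_1^3+y_4^3=-1$ we find $9uv=-(1-e+e^2)^2/e$ with $e=y_1+y_4$, and so
$\gamma^3+9uv=1-3y_1y_4$. The points of this curve with $3y_1y_4=1$ lie in
$U$.
\end{remark}

\subsection{Two, three and four conics}

\begin{proposition}\label{others}
Reciprocal transformations identify $\cF_n$ with two copies of $U_n$, one
for each value of $\zeta$. Without labels, the projective equivalence
classes of sextics with $n$ tropes are the orbits of a group $G_n$ on
$U_n$. Here $U_n$ and $|G_n|$ are as in the Theorem.
\end{proposition}

\begin{proof}
For $n=3,4$ the quadruple $N_n$ is admissible on all of $\cF_n$, by
Lemma~\ref{adm} and $(*)$. The image has code $\cG$, and $L_\infty$ is not a
trope, because it contains at least three points of $N_n$. So the image
lies in $\cF_5$. Conversely $N_3$ meets each $T_i$ in at most two points,
so it is admissible on all of $\cF_5$. The only $T_i$ with three points in
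$N_4$ is $T_2$. So $N_4$ is admissible for $X_s$ if and only if
$\ell_2(s)\ne0$, which is the complement of a mirror.

For $n=2$ take $T=\{P_1,P_2,P_4,P_5\}$, as in \cite{St}. We have seen that
it is admissible. The code $\sigma_T\cC_2$ is not contained in
$\Theta^\perp$, and it contains the four plane vectors $t_0+t_1$,
$t_0+t_2$, $K-r_T$ and $K'-r_T$. So it is given by a code $\cD$ of Golay
type and a form $\la$ with non-zero values $(1,-1)$. Thus it is $\cC_4$ up
to labelling. The inverse transformation is admissible by $(*)$. Hence
$\cF_2\cong\cF_4$.

Forgetting the labels means dividing by the group $\Gamma_n$ of
permutations which preserve $\cC_n$ and the set of tropes. The group
$\Gamma_5$ is dihedral of order 10. For $n=3,4$ the group $\Gamma_n$
permutes the two maximal isotropic subspaces $\cD=\cG$ and $\cD'$ of
$\Theta^\perp$ through $\cC_0$. The stabiliser of $\cG$ is the stabiliser
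of $\la$ in $\mathfrak A_5$, which has order 6 for $n=3$ and 2 for $n=4$.
For $n=3$ the sign of $\la$ distinguishes $\cD$ from $\cD'$, so
$|\Gamma_3|=6$. For $n=4$ the transposition of $A_0$ and $B_0$ is the
reflection in $\sigma_{N_4}r_{T_2}\in\cC_4^\perp$. It preserves $\cC_4$ and
does not lie in $\mathfrak A_5$, so $|\Gamma_4|=4$. Finally $\Gamma_2$
preserves $\{t_0,t_1,t_2\}$, as these are the words of weight three up to
sign. The 288 permutations which do so act transitively on the eight
tetracodes, so $|\Gamma_2|=36$.

As $U_n$ is connected, $\Gamma_n$ permutes the two copies. It remains to
find an element which interchanges them; then $G_n$ is the stabiliser of
one copy. For $n=5$ and $n=3$ we take $\iota$, which preserves $N_3$.

For the other cases write $F=q_a^3$ on each trope $L_a$. On $L_a\cap L_b$
the ratio $\zeta_{ab}=q_b/q_a$ is a third root of unity, and
$\zeta_{abc}=\zeta_{ab}\zeta_{bc}\zeta_{ca}$ does not depend on the choice
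of the $q_a$. It equals $1$ if the three planes meet outside $X$.
Otherwise it is determined by the germs of $X$ and of the planes at their
common point. On $\cF_5$ we find $\zeta_{134}=\zeta^2$ at $A_1$. As
$A_1\notin N_4$, the same holds on $\cF_4$. There
$\zeta_{123}=\zeta_{234}=1$, and therefore $\zeta_{124}=\zeta_{134}$. So
$\zeta$ is inverted by every element of $\Gamma_4$ which interchanges $L_1$
and $L_4$. These are the two tropes containing both points which lie on
three tropes. For $n=4$ we can again take $\iota$. For $n=2$ we take
$(1\,4)(2\,5)(3\,6)(9\;10)$. It preserves $T$, and it interchanges
$t_0+t_1$ and $t_0+t_2$, which become the two tropes in question.
\end{proof}

\section{Cremona transformations}\label{cremona}

We have to show that $X_s$ and $X_{s'}$ are Cremona equivalent only if
$s'\in Gs$. Write $S_s\subset\wt\PP_s$ for the blow-ups. As $S_s$ has only
rational double points, the pair $(\wt\PP_s,S_s)$ is canonical. So
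$(\wt\PP_s,\frac23S_s)$ is terminal, and its log canonical class is
trivial. By \cite{Ka} a birational map between projective $\QQ$-factorial
terminal pairs with nef log canonical class, which respects the
boundaries, is a composition of flops. In particular a Cremona equivalence
gives an isomorphism in codimension one
$\wt\PP_s\dashrightarrow\wt\PP_{s'}$, and so an automorphism $\gamma$ of
the group $M$.

Let $Z_\gamma\subset U\times U$ be the set of pairs $(s,s')$ which admit a
Cremona equivalence inducing $\gamma$. It is constructible, as $\gamma$
fixes the degree. For given $s$ there is at most one $s'$, and conversely,
because an equivalence acting trivially on $M$ is a projective
transformation respecting the labels.

\begin{lemma}\label{spread}
If $Z_\gamma$ is not empty, then it is a dense subset of the graph of a
birational map $\varphi_\gamma$ of $\cB$.
\end{lemma}

\begin{proof}
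Let $(s,s')\in Z_\gamma$, and let $\Delta$ be any smooth curve in $U$
through $s$. It suffices to show that the equivalence extends over a
neighbourhood of $s$ in $\Delta$. For then $Z_\gamma$ contains the graph of
an injective map defined on an open subset of $U$, and $(s,s')$ lies in
the closure of that graph.

We extend the flops one at a time, by a standard argument (compare
\cite[\S\S11, 12]{KM}). Consider the total space $\mathcal P\to\Delta$,
with its divisor $\mathcal S$ and central fibre $\mathcal P_s$. At each
stage $\mathcal P$ is $\QQ$-factorial, and
$(\mathcal P,\frac23\mathcal S+\mathcal P_s)$ is purely log terminal with
trivial log canonical class. The next flopping contraction of
$\mathcal P_s$ is given by a nef and big class in $M$. By
Kawamata--Viehweg vanishing the sections of its Cartier multiples extend.
So after shrinking $\Delta$ the contraction extends to $\mathcal P$. It is
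small on each fibre, and extremal, because contracted curves specialise to
contracted curves. Its flop exists by \cite{BCHM} and has the same
properties as $\mathcal P$.

The new central fibre is therefore normal. By adjunction it is crepant,
with effective boundary, over the contraction of the old one. That
contracted pair is terminal, so no divisor is extracted. Hence the new
central fibre is the flop of the old one. By semicontinuity the nearby
fibres are also unchanged in codimension one.

In the end we obtain a deformation of $(\wt\PP_{s'},S_{s'})$. The ten
exceptional planes and the five $(-1)$-conics persist under deformation,
and $\zeta$ is constant. So the nearby fibres are given by points of $U$
close to $s'$.
\end{proof}

The maps $\varphi_\gamma$ form a countable group $G'$, which contains $G$
by Lemma~\ref{refl}.

\begin{lemma}\label{finite}
The group $G'$ is finite.
\end{lemma}

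\begin{proof}
The example of \cite{EPS} and Proposition~\ref{others} show that $S_s$ is
smooth for general $s$. Take $s$ very general. Then the points
$\varphi(s)$, $\varphi\in G'$, are all different, and the triple covers
$Y_{\varphi(s)}$ are smooth, mutually birational Calabi--Yau threefolds.
So they have isomorphic polarised Hodge structures on $H^3$ \cite{Ko}. On
each we take the pull-back $A$ of the ample class $(11;1^{10})$. By
\cite[Thm.~4.2]{Sz} there are only finitely many polarised Calabi--Yau
threefolds with given degree and given period point.

A polarised Calabi--Yau threefold has only finitely many automorphisms, so
there are finitely many choices for the covering group. The quotient, with
its branch divisor, its canonical class and the class $A$, determines the
sextic. Therefore the set of points $\varphi(s)$ is finite.
\end{proof}

The last lemma is a variant of the equivariant birational superrigidity of
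the Burkhardt quartic, due to Cheltsov and Shramov \cite{CS}.

\begin{lemma}\label{maximal}
A finite group of birational transformations of $\cB$ which contains $G$
is equal to $G$.
\end{lemma}

\begin{proof}
The group preserves a linear system $\cM$ without fixed components. The
variety $U/G=M_2\cong\CC^3/(\ZZ/5)$ has finite class group, and $G$ is
transitive on the 40 planes. So the invariant divisor classes on $\cB$
have rank one. After passing to a multiple we may assume
$\cM\subset|mH|$, where now $H=-K_\cB$ is the hyperplane class. We claim
that $(\cB,\frac1m\cM)$ is terminal.

Blow up the 45 nodes, with exceptional quadrics $Q_j$. As $G$ is
transitive on the nodes, the strict transform of $\cM$ has class
$mH-a\sum Q_j$. The polars show that $3H-\sum Q_j$ is nef. Intersecting it
with two general members gives $12m^2\ge90a^2$, so $2a<m$. The strict
transform cuts out curves of bidegree $(a,a)$ on $Q_j$. It therefore has
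multiplicity less than $m$ at every point of $Q_j$, and the pair is
terminal at the nodes.

Let $\Sigma$ be the intersection of two general members, a cycle of degree
$4m^2$. If the pair is not terminal along a curve, then $\cM$ has
multiplicity at least $m$ along its $G$-orbit. This orbit then has degree
at most four. The simple group $G$ acts trivially on such a curve, which
contradicts irreducibility. If a smooth point is the centre of a divisor
with discrepancy at most zero, then $\Sigma$ has multiplicity at least
$4m^2$ there \cite{Co}, and likewise at every point of its orbit. Then each
component of $\Sigma$ is a line through all these points, which again
contradicts irreducibility. This proves the claim.

A birational self-map of a terminal pair with trivial log canonical class
is an isomorphism in codimension one. So our group preserves $|-K_\cB|$,
and it consists of projective transformations.
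\end{proof}

\begin{proof}[Proof of the Theorem]
Part 1 is contained in Propositions~\ref{rational} and \ref{types}. By
Lemmas~\ref{finite} and \ref{maximal} every $\varphi_\gamma$ lies in $G$.
So by Lemma~\ref{spread} a Cremona equivalence between $X_s$ and $X_{s'}$
implies $s'\in Gs$. The elements of $G_n$ act on $U_n$ by maps
$\varphi_\gamma$, hence through $G$. With Proposition~\ref{others} this
gives part~2. By the same proposition every sextic with ten triple points
is connected to some $X_s$ by reciprocal transformations. Part~3 now
follows from Proposition~\ref{five} and $U/G=M_2$.
\end{proof}

\end{document}
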